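\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bu}{\mathbf U}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Kirillov--Reshetikhin modules and parabolic induction]
{Kirillov--Reshetikhin modules for the current and twisted current
algebras via parabolic induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In this paper we give a short proof of the theorem of Chari and Moura
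\cite[Theorems 2.2 and 3.4]{CM} on the Kirillov--Reshetikhin modules
$KR(m\omega_i)$ for the current and twisted current algebras of a classical
simple Lie algebra. The theorem has two parts. The first decomposes each graded
piece of $KR(m\omega_i)$ under the degree zero subalgebra $\lie g_0$, as
predicted in \cite{HKOTY}, \cite{HKOTT}. The second embeds $KR(m\omega_i)$ in a
tensor product of the smallest modules of the family. We prove both parts, for
all $i$ and $m$, treating the untwisted and twisted algebras together.

The proof in \cite{CM} matches two bounds. The upper bound, due to Chari
\cite{C} in the untwisted case, is obtained type by type by commuting root
vectors and inducting on the rank. For the lower bound one constructs the
smallest modules by hand and then finds highest weight vectors in quotients of
their tensor products. A second route goes through affine Lie algebras. Fourier
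and Littelmann \cite{FL1} decompose the relevant Demazure modules by means of
the Demazure character formula, and Kirillov--Reshetikhin modules are identified
with Demazure modules in \cite{FL2}, \cite{CV}, \cite{KV1}. More general
character formulae and embeddings in that setting can be found in \cite{N},
\cite{KV2}.

Here we compute the multiplicities outright, so that neither bound is needed.
If the one relation $(x_i^-)^{m+1}v=0$ is left out of the definition of
$KR(m\omega_i)$, what remains is a module $M$ induced from a character.
Restoring the relation does not change the $\lie g_0$--homomorphisms into
finite--dimensional modules. On the other hand $M$ is a direct sum of
generalized Verma modules for $\lie g_0$, whose highest weights are listed by one
of three classical identities for Schur polynomials. The constituents of
$KR(m\omega_i)$ are given by the dominant weights on this list. The embedding
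then follows because a product of non--zero entire functions is non--zero. We use
only the PBW theorem, the basic theory of finite--dimensional reductive Lie
algebras, and the branching and Pieri rules for Schur polynomials.

Several ingredients have earlier sources. Proposition \ref{induced} is a uniform
version of relations found in \cite[Section 1]{C} and \cite[Section 4.3]{CM},
and the subalgebra $\lie u$ below already appears in those papers. The closest
work in spirit is that of Chari and Greenstein \cite{CG}, who show that the
untwisted modules are projective in a suitable category and derive an alternating
character formula from the exterior algebra of $\lie u$. Sums over partitions with
even rows or columns are related to these characters in \cite{Kl}, \cite{S}.
Taking the largest integrable quotient of an induced module is the algebraic form
of the Borel--Weil construction, and Lemma \ref{finite} is an instance of a
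standard property of the Zuckerman--Bernstein and Joseph functors \cite{KnV},
\cite{J}. Lemma \ref{embed} is the familiar fact that the dual of an enveloping
algebra is a domain. We prove all of these statements in the form in which we
need them. The point of the paper is that, once $M$ is seen to be a sum of
generalized Verma modules, they give the whole theorem.

\section{Preliminaries}

\subsection{Notation}
Let $\bz_+$ be the set of non--negative integers. For a complex Lie algebra
$\lie c$ we write $\bu(\lie c)$ for its enveloping algebra and
$\lie c[t]=\lie c\otimes\bc[t]$ for its current algebra, graded by powers of
$t$. The degree $s$ part of a graded space $W$ is denoted by $W[s]$.

\subsection{The current and twisted current algebras}\label{algebras}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a simple Lie algebra of
classical type and put $\lie b^-=\lie n^-\oplus\lie h$. Let $f_p$ be the
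Chevalley generators of $\lie n^-$, where $p$ runs over the nodes of the Dynkin
diagram. Let $\sigma$ be either the identity (the \emph{untwisted case},
$\zeta=1$) or a diagram automorphism of order two (the \emph{twisted case},
$\zeta=-1$), so that $\sigma(f_p)=f_{\sigma(p)}$. Define an automorphism of
$\lie g[t]$ by
$$\sigma_t(x\otimes g(t))=\sigma(x)\otimes g(\zeta t).$$
If $\lie c\subset\lie g$ is $\sigma$--stable, let $\lie c_0$ and
$\lie c[t]^\sigma$ be the fixed points of $\sigma$ in $\lie c$ and of $\sigma_t$
in $\lie c[t]$. Set
$$\lie a=\lie g[t]^\sigma,\qquad \lie a_+=\bigoplus_{s>0}\lie a[s].$$
Thus $\lie a[0]=\lie g_0$. In the untwisted case $\lie g_0=\lie g$ and
$\lie a=\lie g[t]$.

The algebra $\lie g_0=\lie n_0^-\oplus\lie h_0\oplus\lie n_0^+$ is simple, and
\emph{weights are always taken with respect to $\lie h_0$}. Its simple roots
$\alpha_j$, simple coroots $h_j$ and fundamental weights $\omega_j$,
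$j\in I=\{1,\dots,n\}$, and the standard coordinates
$\epsilon_1,\dots,\epsilon_n$ in types $B$, $C$, $D$, are as in \cite{Bo}. Let
$P^+$ be the set of dominant integral weights. The elements of $I$ are identified
with the $\sigma$--orbits of nodes of $\lie g$. If $p\in j$ then $f_p$ has weight
$-\alpha_j$, and $x_j^-=\sum_{p\in j}f_p$ is a root vector of $\lie g_0$.

The $\lie g_0$--module $\lie a[s]$ is the adjoint module, except when $\sigma$ is
non--trivial and $s$ is odd. It is then the $(-1)$--eigenspace $\lie g_1$ of
$\sigma$, whose non--zero weights have multiplicity one and are as follows
\cite[Sections 7.9 and 8.3]{K}. A superscript $(2)$ indicates the twisted case,
and $a\ne b$ in the table.
$$
\begin{array}{c|c|l|c}
\lie g,\sigma&\lie g_0&\text{non--zero weights of }\lie g_1&
\text{one--element orbits }j\\ \hline
A_{2n-1}^{(2)},\ n\ge2&C_n&\pm\epsilon_a\pm\epsilon_b&j=n\\
A_{2n}^{(2)},\ n\ge1&B_n&\pm\epsilon_a\pm\epsilon_b,\ \pm\epsilon_a,\
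\pm2\epsilon_a&\text{none}\\
D_{n+1}^{(2)},\ n\ge2&B_n&\pm\epsilon_a&j<n
\end{array}
$$

\subsection{Finite--dimensional modules}
\emph{Fix $i\in I$ for the rest of the paper.} Let $\kappa$ be the least $s>0$
with $\lie a[s]_{-\alpha_i}\ne0$. So $\kappa=2$ if $\sigma$ is non--trivial and
the orbit $i$ has one element, and $\kappa=1$ otherwise. Define $H\in\lie h_0$ by
$\alpha_j(H)=\kappa\delta_{i,j}$. Write
$$\lie g_0=\lie r^-\oplus\lie l\oplus\lie r^+,\qquad \lie p=\lie l\oplus\lie r^+,$$
where $\ad H$ has negative, zero and positive eigenvalues on $\lie r^-$, $\lie l$
and $\lie r^+$ respectively.

Let $V(\mu)$ and $L(\lambda)$ be the irreducible finite--dimensional modules for
$\lie g_0$ and for $\lie l$ with highest weights $\mu$ and $\lambda$. We make
$L(\lambda)$ a $\lie p$--module by letting $\lie r^+$ act as zero. Then
\begin{equation}\label{schur}
\dim\Hom_{\lie p}(L(\lambda),V(\mu))=\delta_{\lambda,\mu}.
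\end{equation}
Indeed, a highest weight vector of $L(\lambda)$ is killed by $\lie n_0^+$ and so
must map into $V(\mu)_\mu$, while $\bu(\lie l)V(\mu)_\mu$ is a
$\lie p$--submodule isomorphic to $L(\mu)$.

\subsection{Schur polynomials}\label{littlewood}
For a partition $\nu$ let $s_\nu=s_\nu(y_1,\dots,y_i)$ be the Schur polynomial,
which is zero if $\nu$ has more than $i$ parts. The next lemma is due to Schur and
Littlewood \cite[I.5, Examples 4 and 5]{M}. We recall the standard proof.

\begin{lem}
With $a,b$ running over $\{1,\dots,i\}$, we have
\begin{align}
\prod_{a<b}(1-y_ay_b)^{-1}&=\sum_{\nu\text{ with even columns}}s_\nu,\tag{a}\\
\prod_{a\le b}(1-y_ay_b)^{-1}&=\sum_{\nu\text{ with even rows}}s_\nu,\tag{b}\\
\prod_a(1-y_a)^{-1}\prod_{a<b}(1-y_ay_b)^{-1}&=\sum_{\nu}s_\nu.\tag{c}
\end{align}
\end{lem}

\begin{proof}
Let $A$ be the sum in (a) and let $o(\nu)$ be the number of odd columns of $\nu$.
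There is exactly one way to make all columns of $\nu$ even by adding a horizontal
strip, and exactly one way to do so by removing one. Both strips have $o(\nu)$
boxes. The branching rule and the Pieri rule \cite[I.5]{M} therefore give,
respectively, the two equalities
$$A(y_1,\dots,y_i,y)=\sum_\nu y^{o(\nu)}s_\nu
=A(y_1,\dots,y_i)\prod_a(1-y_ay)^{-1}.$$
Induction on $i$ proves (a), and setting $y=1$ proves (c). Every partition is
obtained in exactly one way by adding a vertical strip to a partition with even
rows. By the dual Pieri rule the sum in (c) is $\prod_a(1+y_a)$ times the sum in
(b), and (b) follows.
\end{proof}

\section{The Kirillov--Reshetikhin modules}

\subsection{The modules $KR(m\omega_i)$}
The following combines \cite[Definitions 2.1 and 3.3]{CM}. In the twisted case
the module is denoted there by $KR^\sigma(m\omega_i)$.

\begin{defn}
For $m\in\bz_+$, let $KR(m\omega_i)$ be the graded $\lie a$--module generated by a
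vector $v_m$ of degree zero subject to
\begin{gather}
\lie n^+[t]^\sigma v_m=0,\qquad
(h\otimes t^s)v_m=\delta_{s,0}\,m\omega_i(h)v_m,\qquad x_j^-v_m=0,\label{rel1}\\
\lie a[1]_{-\alpha_i}v_m=0,\quad\text{and in the twisted case also}\quad
\lie a[2]_{-\alpha_i}v_m=0,\label{rel2}\\
(x_i^-)^{m+1}v_m=0,\label{rel3}
\end{gather}
for all $h\otimes t^s\in\lie h[t]^\sigma$ and $j\ne i$.
\end{defn}

\subsection{The graded character of $KR(m\omega_i)$}\label{main}
Put $\varpi_a=\epsilon_1+\dots+\epsilon_a$ and $\varpi_0=0$, and define weights
$\mu_0,\dots,\mu_k$ by the table below.
$$
\begin{array}{c|l|c|c}
\text{case}&\text{algebra and node}&\mu_j&k\\ \hline
\text{(a)}&B_n;\quad D_n,\ i\le n-2;\quad A_{2n-1}^{(2)}&\varpi_{i-2j}&
\lfloor i/2\rfloor\\
\text{(b)}&C_n,\ i<n;\quad A_{2n}^{(2)}&2\varpi_{i-j}&i\\
\text{(c)}&D_{n+1}^{(2)},\ i<n&\varpi_{i-j}&i\\
\text{(d)}&A_n;\quad C_n,\ i=n;\quad D_n,\ i\ge n-1;\quad
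D_{n+1}^{(2)},\ i=n&\omega_i&0
\end{array}
$$
For the indices that occur, $\varpi_a=\omega_a$ when $a>0$, except that
$\varpi_n=2\omega_n$ if $\lie g_0$ is of type $B_n$. Define $d\in\{1,2,4\}$ by
$\mu_0=d\omega_i$. This is the integer called $\check d_i$ or $d_i^\sigma$ in
\cite{CM}. Write $m=dm_0+m_1$ with $0\le m_1<d$, and let $P^+(i,m)$ be the set of
weights
\begin{equation}\label{expr}
\mu=m_1\omega_i+\mu_{j_1}+\dots+\mu_{j_{m_0}},\qquad 0\le j_r\le k.
\end{equation}
For such a weight set $|\mu|=j_1+\dots+j_{m_0}$.

From the simple roots and the value of $\kappa$ we find, in cases (a)--(c), that
\begin{equation}\label{H}
\epsilon_a(H)=0\quad(a>i),\qquad
\epsilon_1(H)=\dots=\epsilon_i(H)=
\begin{cases}1&\text{in cases (a), (b)},\\ 2&\text{in case (c)}.\end{cases}
\end{equation}
Hence $(\mu_0-\mu_j)(H)=2j$ and $2|\mu|=(m\omega_i-\mu)(H)$ in all cases. So
$|\mu|$ does not depend on the expression \eqref{expr}, and it agrees with the
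number defined in \cite{CM} by means of a reduced expression.

\begin{thm}[Chari--Moura]
Let $m=dm_0+m_1$ be as above.
\begin{enumerate}
\item For every $s\in\bz_+$ there is an isomorphism of $\lie g_0$--modules
$$KR(m\omega_i)[s]\cong\bigoplus_{\{\mu\in P^+(i,m):\,|\mu|=s\}}V(\mu).$$
In particular $KR(m\omega_i)$ is finite--dimensional.
\item The assignment $v_m\mapsto v_{m_1}\otimes v_d^{\otimes m_0}$ defines an
injective map of graded $\lie a$--modules
$$KR(m\omega_i)\longrightarrow KR(m_1\omega_i)\otimes KR(d\omega_i)^{\otimes m_0}.$$
\end{enumerate}
\end{thm}

The proof occupies the remainder of this section and Section \ref{levi}.

\subsection{An induced module}\label{induced}
Consider the graded subalgebra
$$\lie q=\bigoplus_{s+\beta(H)\ge0}\lie a[s]_\beta$$
of $\lie a$. Since $\lie q[0]=\lie p$, it has a character $\chi$ which is
$m\omega_i$ on $\lie h_0$ and zero on all other summands. Let
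$$M=\bu(\lie a)\otimes_{\bu(\lie q)}\bc_\chi,\qquad w=1\otimes1.$$

\begin{prop}
The relations \eqref{rel1} and \eqref{rel2} are equivalent to $xv_m=\chi(x)v_m$
for all $x\in\lie q$. Consequently $KR(m\omega_i)=M/N$, where
$N=\bu(\lie a)(x_i^-)^{m+1}w$.
\end{prop}

\begin{proof}
Each relation in \eqref{rel1} and \eqref{rel2} has the stated form. Conversely,
the $x\in\lie q$ with $xv_m=\chi(x)v_m$ form a subalgebra, and
$\lie q=\lie n^+[t]^\sigma\oplus(\lie q\cap\lie b^-[t]^\sigma)$. It is therefore
enough to show that $\lie q\cap\lie b^-[t]^\sigma$ is generated by
$\lie h[t]^\sigma$, the $x_j^-$ with $j\ne i$, and $\lie a[\kappa]_{-\alpha_i}$.

First, $\lie b^-[t]^\sigma$ is generated by $\lie h[t]^\sigma$ and all the
$x_j^-$. Indeed, a weight $\beta$ of $\lie n^-$ is not dominant, so in the
finite--dimensional $\lie g_0$--module $\lie a[s]$ we have
$\lie a[s]_\beta=\sum_j[x_j^-,\lie a[s]_{\beta+\alpha_j}]$. The spaces
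$\lie a[s]_{\beta+\alpha_j}$ lie in $\lie b^-[t]^\sigma$, and we may induct on the
height of $-\beta$.

Next, attach a monomial $c_p(t)$ to each node $p$ of $\lie g$. Take $c_p=1$ if
$p\notin i$, take $c_p=t^\kappa$ if $i=\{p\}$, and take $c_p=t$, $c_{p'}=-t$ if
$i=\{p,p'\}$. Let $\tau$ be the $\bc[t]$--linear Lie algebra endomorphism of
$\lie b^-[t]$ which fixes $\lie h$ and sends $f_p$ to $f_p\otimes c_p$; it
multiplies each root space of $\lie g$ by the corresponding product of the $c_p$.
On a root vector of weight $\beta$ this product is $\pm t^{-\beta(H)}$, so $\tau$
is injective with image
$\bigoplus_\beta\lie b^-_\beta\otimes t^{-\beta(H)}\bc[t]$. Since
$c_{\sigma(p)}(t)=c_p(\zeta t)$, the map $\tau$ commutes with $\sigma_t$. Taking
fixed points we get
$$\tau(\lie b^-[t]^\sigma)=\lie q\cap\lie b^-[t]^\sigma.$$
Finally $\tau$ fixes $\lie h[t]^\sigma$ and the $x_j^-$ with $j\ne i$, and it sends
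$x_i^-$ into $\lie a[\kappa]_{-\alpha_i}$.
\end{proof}

\subsection{Finite--dimensional quotients of $M[s]$}\label{finite}

\begin{lem}
The space $KR(m\omega_i)[s]$ is finite--dimensional, and every
$\lie g_0$--homomorphism from $M[s]$ to a finite--dimensional module $V$ factors
through it.
\end{lem}

\begin{proof}
The space $U_s=\bu(\lie a_+)[s]$ is a finite--dimensional $\lie g_0$--module under
the adjoint action. As $\bu(\lie a)=\bu(\lie a_+)\bu(\lie g_0)$, we have
$$M[s]=U_sM[0],\qquad N[s]=U_sN[0],\qquad N[0]=\bu(\lie g_0)(x_i^-)^{m+1}w.$$
The vector $v_m$ satisfies the defining relations of $V(m\omega_i)$. So
$M[0]/N[0]$ is finite--dimensional, and hence so is $M[s]/N[s]$.

Given a $\lie g_0$--homomorphism $\phi:M[s]\to V$, define
$$\tilde\phi:M[0]\to\Hom_{\bc}(U_s,V),\qquad \tilde\phi(w')(u)=\phi(uw').$$
This is again a $\lie g_0$--homomorphism into a finite--dimensional module. The
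vector $\tilde\phi(w)$ has weight $m\omega_i$ and is killed by $\lie n_0^+$, so it
is killed by $(x_i^-)^{m+1}$. Thus $\tilde\phi(N[0])=0$, which says that
$\phi(N[s])=0$.
\end{proof}

\subsection{The $\lie g_0$--structure of $M$}\label{fibre}
We have $\lie a=\lie r^-\oplus\lie u\oplus\lie q$, where $\lie u$ is the subalgebra
$$\lie u=\bigoplus_{0<s<\beta(H)}\lie a[s]_{-\beta}.$$
The sum $\lie u\oplus\lie q=\lie p\oplus\lie a_+$ is also a subalgebra, so
$F=\bu(\lie u)w=\bu(\lie p\oplus\lie a_+)w$ is a graded $\lie p$--submodule of $M$.
By the PBW theorem $F$ is free of rank one over $\bu(\lie u)$, and multiplication
$\bu(\lie r^-)\otimes F\to M$ is bijective. In other words
$$M[s]\cong\bu(\lie g_0)\otimes_{\bu(\lie p)}F[s].$$
Lemma \ref{finite} and Frobenius reciprocity now give, for $\mu\in P^+$,
\begin{equation}\label{frob}
\Hom_{\lie g_0}(KR(m\omega_i)[s],V(\mu))\cong\Hom_{\lie g_0}(M[s],V(\mu))
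\cong\Hom_{\lie p}(F[s],V(\mu)).
\end{equation}
For $\mathbf n=(n_1,\dots,n_k)\in\bz_+^k$ put
$\lambda_{\mathbf n}=m\omega_i-\sum_{j=1}^kn_j(\mu_0-\mu_j)$. These weights are
distinct, because the $\mu_0-\mu_j$, $j\ge1$, are linearly independent.

\begin{prop}
As $\lie p$--modules,
$$F[s]\cong\bigoplus_{n_1+2n_2+\dots+kn_k=s}L(\lambda_{\mathbf n}).$$
\end{prop}

This is proved in Section \ref{levi}. We first deduce the theorem from it.

\subsection{Proof of Theorem \ref{main}(i)}
By \eqref{frob}, Proposition \ref{fibre} and \eqref{schur}, the module
$KR(m\omega_i)[s]$ is the direct sum of the $V(\lambda_{\mathbf n})$, taken over
those $\mathbf n$ with $\sum_jjn_j=s$ for which $\lambda_{\mathbf n}$ is dominant.
Setting $n_0=m_0-(n_1+\dots+n_k)$, we have
$$\lambda_{\mathbf n}=(m_1+dn_0)\omega_i+\sum_{j=1}^kn_j\mu_j
=m_1\omega_i+\sum_{j=0}^kn_j\mu_j.$$
For $j\ge1$ the weight $\mu_j$ is dominant and vanishes on $h_i$. Since
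$0\le m_1<d$, it follows that $\lambda_{\mathbf n}$ is dominant if and only if
$n_0\ge0$. The weights so obtained are exactly those in \eqref{expr}, and
$|\lambda_{\mathbf n}|=\sum_jjn_j$.\qed

\subsection{Proof of Theorem \ref{main}(ii)}\label{embed}

\begin{lem}
For $0\le r\le m_0$ let $W_r=\bu(\lie a)w_r$ be a finite--dimensional
$\lie a$--module and let $0\ne\xi_r\in W_r^*$. Then
$\xi=\xi_0\otimes\dots\otimes\xi_{m_0}$ does not vanish identically on
$\bu(\lie a)(w_0\otimes\dots\otimes w_{m_0})$.
\end{lem}

\begin{proof}
Replace $\lie a$ by its image in $\bigoplus_r\End W_r$, choose a basis
$a_1,\dots,a_\ell$ of this image, and put
$g(z)=\exp(z_1a_1)\cdots\exp(z_\ell a_\ell)$ for $z\in\bc^\ell$. Up to factorials,
the Taylor coefficients of the entire function $\xi_r(g(z)w_r)$ are the values of
$\xi_r$ on the vectors $a_1^{b_1}\cdots a_\ell^{b_\ell}w_r$. These vectors span
$W_r$ by the PBW theorem, so the function is not zero. Therefore
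$$\xi\bigl(g(z)(w_0\otimes\dots\otimes w_{m_0})\bigr)=\prod_r\xi_r(g(z)w_r)$$
is not the zero function either. Its Taylor coefficients are values of $\xi$ on
$\bu(\lie a)(w_0\otimes\dots\otimes w_{m_0})$.
\end{proof}

The algebra $\lie q$ acts on $v_{m_1}\otimes v_d^{\otimes m_0}$ by $\chi$. This
vector also satisfies \eqref{rel3}, being a highest weight vector in a
finite--dimensional $\lie g_0$--module. So the map in (ii) is well defined. Let $W$
be its image, and let $\mu\in P^+(i,m)$ be written as in \eqref{expr}.

By part (i), the successive factors of the tensor product contain
$V(m_1\omega_i),V(\mu_{j_1}),\dots,V(\mu_{j_{m_0}})$. Their duals thus contain
non--zero vectors $\xi_0,\dots,\xi_{m_0}$, killed by $\lie n_0^-$, of weights
$-m_1\omega_i,-\mu_{j_1},\dots,-\mu_{j_{m_0}}$. The restriction of
$\xi_0\otimes\dots\otimes\xi_{m_0}$ to $W$ is killed by $\lie n_0^-$, has weight
$-\mu$, and is non--zero by the lemma. Hence $V(\mu)$ occurs in $W$. This holds for
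all $\mu\in P^+(i,m)$, so part (i) gives $\dim W\ge\dim KR(m\omega_i)$, and the map
is injective.\qed

\section{Proof of Proposition \ref{fibre}}\label{levi}

\subsection{The weights of $\lie u$}\label{weights}
We list the pairs $(s,\beta)$ with $\lie a[s]_{-\beta}\ne0$ and $0<s<\beta(H)$.

In case (d) there are none. If $\sigma$ is trivial, then $\alpha_i$ has coefficient
one in the highest root, so $\beta(H)\le1$. For $D_{n+1}^{(2)}$ and $i=n$ we have
$\epsilon_a(H)=1$ for all $a$, so $\beta(H)\le1$ for odd $s$ and $\beta(H)\le2$ for
even $s$. Thus $F=\bc w\cong L(m\omega_i)$ and the proposition holds. We assume from
now on that we are in one of the cases (a)--(c).

In cases (a) and (b), equation \eqref{H} gives $\beta(H)\le2$, which forces $s=1$
and $\beta(H)=2$. In case (c) it gives $\beta(H)\le2$ for odd $s$ and
$\beta(H)\le4$ for even $s$, which forces $s=1$, $\beta(H)=2$ or $s=2$,
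$\beta(H)=4$. By Section \ref{algebras} the pairs are as follows, each with
multiplicity one.
$$
\begin{array}{c|l|l}
&s=1&s=2\\ \hline
\text{(a)}&\beta=\epsilon_a+\epsilon_b,\quad a<b\le i&\text{none}\\
\text{(b)}&\beta=\epsilon_a+\epsilon_b,\quad a\le b\le i&\text{none}\\
\text{(c)}&\beta=\epsilon_a,\quad a\le i&\beta=\epsilon_a+\epsilon_b,\quad a<b\le i
\end{array}
$$
In every entry $\beta(H)=2s$. Consequently $H$ acts on $F[s]$ by the scalar
$m\omega_i(H)-2s$. The subalgebra $\lie r^+$ preserves $F[s]$ and raises eigenvalues
of $H$, so \emph{it acts on $F[s]$ as zero}.

\subsection{The character of $F$}
It remains to decompose $F[s]$ under $\lie l$. It is finite--dimensional and
$\lie h_0$ acts on it semisimply, so it is completely reducible and is determined by
its character. Put $y_a=e^{-\epsilon_a}$. By the PBW theorem and the table above, the
character of $F$ is $e^{m\omega_i}$ times the left--hand side of the identity (a), (b)
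or (c) of Lemma \ref{littlewood}, according to the case.

The Levi subalgebra is $\lie l=\lie{gl}_i\oplus\lie l'$, where $\lie{gl}_i$ corresponds
to the coordinates $\epsilon_1,\dots,\epsilon_i$. If $\nu$ has at most $i$ parts, then
$s_\nu(y_1,\dots,y_i)$ is the character of the irreducible $\lie{gl}_i$--module of
highest weight $-\bar\nu$, where
$$\bar\nu=\nu_1\epsilon_i+\nu_2\epsilon_{i-1}+\dots+\nu_i\epsilon_1.$$
Letting $\lie l'$ act trivially and tensoring with the one--dimensional module
$L(m\omega_i)$, we see that $e^{m\omega_i}s_\nu$ is the character of
$L(m\omega_i-\bar\nu)$.

The partitions with at most $i$ parts that occur in the identity are precisely the sums
$\sum_{j=1}^kn_j\pi_j$, $\mathbf n\in\bz_+^k$, each obtained once, where $\pi_j$ is
$(1^{2j})$, $(2^j)$ or $(1^j)$ in case (a), (b) or (c) respectively. In each case
$\bar\pi_j=\mu_0-\mu_j$. Hence $F\cong\bigoplus_{\mathbf n}L(\lambda_{\mathbf n})$.
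Finally $\lambda_{\mathbf n}(H)=m\omega_i(H)-2\sum_jjn_j$, so the summand
$L(\lambda_{\mathbf n})$ lies in degree $\sum_jjn_j$. This proves the proposition, and
with it Theorem \ref{main}.\qed

\section{Concluding remarks}

\subsection{Two consequences}
By Section \ref{weights}, the ideal $\bigoplus_{s\ge3}\lie a[s]$ lies in the kernel of
$\chi$, so it annihilates $KR(m\omega_i)$. Outside case (c) the same is true of
$\bigoplus_{s\ge2}\lie a[s]$. This recovers the fact that the modules are restricted in
the sense of \cite{CM}.

Next let $m'=dm_0'+m_1'$ with $0\le m_1'<d$. The canonical map
$$KR((m+m')\omega_i)\longrightarrow KR(m\omega_i)\otimes KR(m'\omega_i)$$
is injective if and only if $m_1+m_1'<d$. If the inequality holds, then
$P^+(i,m+m')=P^+(i,m)+P^+(i,m')$ and the argument of Section \ref{embed} applies. If it
fails, then $d>1$ and so $k>0$. The source then has top degree $k(m_0+m_0'+1)$, while
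the target has top degree $k(m_0+m_0')$.

\subsection{The exceptional Lie algebras}
The derivation of \eqref{frob} does not use that $\lie g$ is classical. Suppose that
$\sigma$ is trivial and that $\alpha_i$ has coefficient at most two in the highest root.
Then $\lie u$ is the $(-2)$--eigenspace of $\ad H$ in $\lie g\otimes t$, and $\lie r^+$
again acts as zero on $F$. So the multiplicity of $V(\mu)$ in $KR(m\omega_i)[s]$ equals
that of $L(\mu)$ in $S^s(\lie u)\otimes L(m\omega_i)$; compare \cite[Section 3]{C}. For
the remaining nodes \eqref{frob} is still valid, but $\lie r^+$ need not act trivially
on $F$, and we do not evaluate the right--hand side.

\begin{thebibliography}{HKOTY}

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6,
Hermann, Paris, 1968.

\bibitem[C]{C} V.~Chari, \emph{On the fermionic formula and the Kirillov--Reshetikhin
conjecture}, Internat. Math. Res. Notices (2001), no.~12, 629--654; arXiv:math/0006090.

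\bibitem[CG]{CG} V.~Chari and J.~Greenstein, \emph{Minimal affinizations as projective
objects}, J. Geom. Phys. \textbf{61} (2011); arXiv:1009.4494.

\bibitem[CM]{CM} V.~Chari and A.~Moura, \emph{The restricted Kirillov--Reshetikhin
modules for the current and twisted current algebras}, Comm. Math. Phys. \textbf{266}
(2006), 431--454; arXiv:math/0507584.

\bibitem[CV]{CV} V.~Chari and R.~Venkatesh, \emph{Demazure modules, fusion products and
$Q$--systems}, Comm. Math. Phys. \textbf{333} (2015), 799--830.

\bibitem[FL1]{FL1} G.~Fourier and P.~Littelmann, \emph{Tensor product structure of
affine Demazure modules and limit constructions}, Nagoya Math. J. \textbf{182} (2006),
171--198; arXiv:math/0412432.

\bibitem[FL2]{FL2} G.~Fourier and P.~Littelmann, \emph{Weyl modules, Demazure modules,
KR--modules, crystals, fusion products and limit constructions}, Adv. Math.
\textbf{211} (2007), 566--593; arXiv:math/0509276.

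\bibitem[HKOTT]{HKOTT} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Z.~Tsuboi,
\emph{Paths, crystals and fermionic formulae}, MathPhys Odyssey 2001, Prog. Math. Phys.
\textbf{23}, Birkh\"auser, 2002, 205--272.

\bibitem[HKOTY]{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
\emph{Remarks on fermionic formula}, Contemp. Math. \textbf{248} (1999), 243--291.

\bibitem[J]{J} A.~Joseph, \emph{On the Demazure character formula}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{18} (1985), 389--419.

\bibitem[K]{K} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem[Kl]{Kl} M.~Kleber, \emph{Embeddings of Schur functions into types $B/C/D$},
J. Algebra \textbf{247} (2002); arXiv:math/0009199.

\bibitem[KnV]{KnV} A.~W.~Knapp and D.~A.~Vogan, \emph{Cohomological induction and
unitary representations}, Princeton University Press, 1995.

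\bibitem[KV1]{KV1} D.~Kus and R.~Venkatesh, \emph{Twisted Demazure modules, fusion
product decomposition and twisted $Q$--systems}, Represent. Theory \textbf{20} (2016);
arXiv:1409.1201.

\bibitem[KV2]{KV2} D.~Kus and R.~Venkatesh, \emph{Simplified presentations and
embeddings of Demazure modules}, arXiv:2112.14830.

\bibitem[M]{M} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second
edition, Oxford University Press, 1995.

\bibitem[N]{N} K.~Naoi, \emph{Demazure modules and graded limits of minimal
affinizations}, Represent. Theory \textbf{17} (2013); arXiv:1210.0175.

\bibitem[S]{S} S.~V~Sam, \emph{Jacobi--Trudi determinants and characters of minimal
affinizations}, Pacific J. Math. \textbf{272} (2014); arXiv:1307.6630.

\end{thebibliography}

\end{document}
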